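\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tcN}{\widetilde{\mathcal{N}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
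\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{The Lusztig--Vogan bijection in bad characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar, Hardesty and Riche proved that the Lusztig--Vogan bijection of a reductive group in pretty good characteristic $p$ agrees with the one in characteristic $0$.

We construct the bijection in every characteristic and determine exactly when this agreement holds. With nilpotent orbits grouped into Lusztig's pieces, it holds if and only if $p$ is not a torsion prime of the root system. This covers all good primes, type $C_n$ with $p=2$, and type $G_2$ with $p=3$. At a torsion prime the orbit attached to a weight can only move into the boundary of its piece, and for some weight it does.
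\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lusztig--Vogan bijection}

Consider a connected reductive group $G$ over an algebraically closed field $\bk$, with set of dominant weights $\bX^+$ and nilpotent cone $\cN$. Write $\Omega_\bk$ for the set of pairs $(\scO,\cV)$ formed by an orbit $\scO\subset\cN$ and an irreducible $G$-equivariant vector bundle on it. Lusztig~\cite{Lu1} and Vogan~\cite{Vo} predicted a natural bijection $\bX^+\leftrightarrow\Omega_\C$. Bezrukavnikov~\cite{Be} obtained it by labelling the simple perverse-coherent sheaves on $\cN$ in two ways, and Achar~\cite{Ac2} carried the construction over to good characteristic. Achar, Hardesty and Riche~\cite[Theorem~1.3]{AHR} then showed that the bijection in \emph{pretty good} characteristic matches the one in characteristic $0$. See~\cite{AR} for a recent survey. We know of no earlier construction or comparison in bad characteristic.

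In small characteristic the nilpotent cone needs the right scheme structure. We start from $\tcN=G\times^B\fn$ and put
\[
\cN=\Spec\Gamma(\tcN,\cO),\qquad \pi:\tcN\to\cN .
\]
The points and orbits of $\cN$ are those of the nilpotent variety, and in pretty good characteristic the two varieties coincide. The Andersen--Jantzen sheaves $A_\lambda=R\pi_*\cO_{\tcN}(\lambda)$ are perverse-coherent, and the simple perverse-coherent sheaves are the objects $\IC(\omega)$ with $\omega\in\Omega_\bk$.

\begin{thm}\label{thm:exist}
Let $\bk$ have any characteristic. For $\lambda\in\bX^+$ there is a nonzero morphism $A_{w_0\lambda}\to A_\lambda$, unique up to a scalar. Its image $\cL_\lambda$ is simple, and each simple perverse-coherent sheaf is isomorphic to exactly one $\cL_\lambda$. Hence the rule $\cL_\lambda\cong\IC(\omega^\bk_\lambda)$ defines a bijection
\[
\bX^+\xrightarrow{\ \sim\ }\Omega_\bk,\qquad \lambda\mapsto\omega_\lambda^\bk=(\scO_\lambda^\bk,\cV_\lambda^\bk).
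\]
\end{thm}

\subsection{Change of characteristic: orbits}

Fix a root datum, and algebraically closed fields $\K$ and $\F$ of characteristics $0$ and $p>0$. For bad $p$ there may be more orbits over $\F$ than over $\K$. What does not change is the set of \emph{nilpotent pieces}~\cite{Lu2,CP}. The piece $H(\scO)\subset\cN_\F$ attached to an orbit $\scO\subset\cN_\K$ consists of the elements whose optimal cocharacters are conjugate to the Dynkin cocharacter of $\scO$. The pieces partition $\cN_\F$. For good $p$, the piece $H(\scO)$ is the single orbit that corresponds to $\scO$ in the Bala--Carter classification.

The \emph{torsion primes} of a root system are those of its irreducible components, which are as follows:
\[
\begin{array}{c|c|c|c}
A_n,\ C_n & B_n\ (n\ge3),\ D_n\ (n\ge4),\ G_2 & F_4,\ E_6,\ E_7 & E_8\\ \hline
\text{none} & 2 & 2,3 & 2,3,5
\end{array}
\]

\begin{thm}\label{thm:orbits}
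\begin{enumerate}
\item For every $p$ and every $\lambda\in\bX^+$, the orbit $\scO_\lambda^\F$ lies in the closure of $H(\scO_\lambda^\K)$.
\item The inclusion $\scO_\lambda^\F\subset H(\scO_\lambda^\K)$ holds for all $\lambda\in\bX^+$ if and only if $p$ is not a torsion prime of the root system.
\end{enumerate}
\end{thm}

For example, in $\mathrm{Sp}_{2n}$ the Jordan type attached to $\lambda$ is the same in every characteristic, including $2$. On the other hand, for $E_8$ with $p=5$ each piece is still a single orbit (see~\cite[\S1]{Pr2}). The statement of~\cite[Theorem~1.1]{AHR} therefore makes sense there, and Theorem~\ref{thm:orbits} shows that it does not extend to that case. We do not determine which weights move at a torsion prime.

\subsection{Change of characteristic: vector bundles}

Write $\sK(Y)$ for the Grothendieck group of $G$-equivariant coherent sheaves on $Y$. Let $H$ be a piece, over either field, and let $\Omega(H)$ be the set of pairs whose orbit lies in $H$. For $\omega\in\Omega(H)$, the complex $\IC(\omega)$ has a class in $\sK(\overline H)$, whose restriction to $H$ we call $[\omega]$. These classes form a basis of $\sK(H)$. If $H$ is one orbit, then $[(H,\cV)]=(-1)^{\codim H/2}[\cV]$.

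When $p$ is not a torsion prime, we show that $H(\scO)$, like $\scO$, fibres over $G/P$, where $P$ is the Jacobson--Morozov parabolic subgroup. So representations of $P$ give vector bundles on both.

\begin{thm}\label{thm:bundles}
Assume that $p$ is not a torsion prime of the root system, and let $\scO\subset\cN_\K$ be an orbit.
\begin{enumerate}
\item There is a unique homomorphism $d_\scO:\sK(\scO)\to\sK(H(\scO))$ that matches the classes coming from virtual representations of $P_\K$ and $P_\F$ with equal characters. It is an isomorphism.
\item There is a unique bijection $\sigma_\scO:\Omega(\scO)\to\Omega(H(\scO))$ such that $[\sigma_\scO(\omega)]$ has nonzero coefficient in $d_\scO[\omega]$ for every $\omega$.
\item If $\scO_\lambda^\K=\scO$, then $\sigma_\scO(\omega_\lambda^\K)=\omega_\lambda^\F$.
\end{enumerate}
\end{thm}

For pretty good $p$, the bijections $\sigma_\scO$ are those of~\cite{AHR} (see \S\ref{ss:prettygood}). Thus Theorem~\ref{thm:bundles} contains the main theorem of that paper, and by Theorem~\ref{thm:orbits} its hypothesis is optimal for every root datum.

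\subsection{Methods and earlier work}

The proof of Theorem~\ref{thm:exist} uses the $\Hom$ computations of~\cite{Be,Ac2}, which we reprove without assumptions on $\bk$. In~\cite{Be}, the fact that the $A_\lambda$ generate the derived category comes from Jacobson--Morozov resolutions of orbit closures. These are unavailable in general, and we replace them by a truncation argument.

The comparison in~\cite{AHR} rests on exotic sheaves and Slodowy slices over a discrete valuation ring. Ours takes place in the Grothendieck group. Reading the bijection from leading terms of classes with prescribed support is an idea from characteristic $0$; see~\cite{Vo,Ac1,Os,Be}. We show that these classes have generators independent of the field as soon as the natural resolutions of the closures of pieces are isomorphisms over the pieces. This holds away from torsion primes. At a torsion prime, two nilpotent elements that are not conjugate over $\K$ become conjugate over $\F$. We detect this by evaluating characters at a semisimple element, in the spirit of the localization theorem of Segal and Thomason.

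\subsection{Contents of the paper}

Section~\ref{sec:notation} collects preliminaries, and Section~\ref{sec:construction} proves Theorem~\ref{thm:exist}. Section~\ref{sec:pieces} studies the pieces and their resolutions. Section~\ref{sec:agreement} proves Theorem~\ref{thm:bundles} and the positive assertions of Theorem~\ref{thm:orbits}. Section~\ref{sec:torsion} treats torsion primes.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Reductive groups}

Let $G$ be split connected reductive over $\Z$, with split maximal torus $T$, weight lattice $\bX$, roots $R\supset R^+$, Weyl group $W$ and longest element $w_0$. The Borel subgroup $B\supset T$ corresponds to $-R^+$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of positive roots, and $\nu^+$ for the dominant weight in $W\nu$. Only finitely many dominant weights lie below a given one.

Let $G_{\mathrm{sc}}$ be the simply connected cover of the derived group. Throughout, $\fg$ denotes $\Lie G_{\mathrm{sc}}$, with its action of $G$ and its Chevalley root vectors $e_\beta$. The $e_\beta$ with $\beta<0$ span $\fn$. We work over an algebraically closed field $\bk$, shown as a subscript only when needed. Direct images are derived.

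We use two facts from~\cite[Theorems~2.7 and~4.1]{Th}. For a closed stable subset $Z\subset Y$, the sequence $\sK(Z)\to\sK(Y)\to\sK(Y\smallsetminus Z)\to0$ is exact. Pullback along an equivariant vector bundle, or a torsor under one, is an isomorphism on Grothendieck groups. Both facts also apply to equivariance under subgroups of $G$.

\subsection{The Springer resolution}

The set $G\cdot\fn\subset\fg$ of nilpotent elements consists of finitely many orbits, each of even dimension, in every characteristic; the last cases were settled in~\cite{HS}. The proper map $\tcN\to\fg$ has Stein factorization $\tcN\xrightarrow{\pi}\cN\to\fg$.

\begin{lem}\label{lem:semismall}
The finite map $\cN\to\fg$ is a bijection onto $G\cdot\fn$. We have $\dim\cN=2|R^+|$, and $\dim\pi^{-1}(x)\le\frac12\codim(G\cdot x)$ for all $x\in\cN$.
\end{lem}

\begin{proof}
For the first claim we must show that the fibres of $\tcN\to\fg$ are connected. After conjugation, two points of the fibre over $x$ are $B$ and $wB$, with $x\in\fn\cap w\fn$. Take a reduced expression $w=s_1\cdots s_l$ and put $w_i=s_1\cdots s_i$. Then $\fn\cap w\fn\subset w_{i-1}(\fn\cap s_i\fn)$, and $\fn\cap s_i\fn$ is stable under the minimal parabolic $P_{s_i}$. So the fibre contains the chain of lines $w_{i-1}P_{s_i}/B$.

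The variety $\tcN\times_\fg\tcN$ is a union of vector bundles over the $G$-orbits in $(G/B)^2$, each of total dimension $2|R^+|$. Hence $\dim G\cdot x+2\dim\pi^{-1}(x)\le2|R^+|$. For $x$ in the dense orbit we also have $\dim G\cdot x+\dim\pi^{-1}(x)=2|R^+|$. The remaining claims follow.
\end{proof}

From now on we identify subsets of $\cN$ with subsets of $G\cdot\fn$. The next proof is the Koszul argument of~\cite{He}.

\begin{lem}\label{lem:rational}
We have $\pi_*\cO_{\tcN}=\cO_\cN$.
\end{lem}

\begin{proof}
We need $R^n\Ind_B^G\Sym(\fn^*)=0$ for $n>0$. The module $\Sym(\fn^*)$ has a finite resolution with terms $\Sym(\fg^*)\otimes\bigwedge^j(\fg/\fn)^*$, so it is enough to show that $R^i\Ind_B^G\bigwedge^j(\fg/\fn)^*=0$ for $i>j$. The vector bundle on $G/B$ attached to $\bigwedge^j(\fg/\fn)^*$ is filtered by copies of $\Omega^a_{G/B}$ with $a\le j$. In every characteristic, $H^i(G/B,\Omega^a)=0$ for $i\ne a$ by~\cite[II.6.18]{Ja1}.
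\end{proof}

For a finite-dimensional $B$-module $V$, let $A(V)$ be the direct image under $\pi$ of the associated bundle on $\tcN$. Its complex of sections is $R\Ind_B^G(\Sym(\fn^*)\otimes V)$, and $A_\lambda=A(\bk_\lambda)$. By Lemma~\ref{lem:rational}, $A(V)=V\otimes\cO_\cN$ when $V$ is a $G$-module.

\subsection{Perverse-coherent sheaves}

Let $D$ be the bounded derived category of $G$-equivariant coherent sheaves on $\cN$. The canonical bundle of $\tcN$ is equivariantly trivial. By Grothendieck duality and Lemma~\ref{lem:rational}, $\cO_\cN$ is a dualizing complex, and $\mathbb D=R\mathscr Hom(-,\cO_\cN)$ satisfies
\begin{equation}\label{eqn:dual}
\mathbb DA_\lambda\cong A_{-\lambda}.
\end{equation}
Let ${}^pD^{\le0}$ consist of the complexes whose $i$-th cohomology sheaf has zero stalks along an orbit $\scO$ whenever $i>\frac12\codim\scO$. Put ${}^pD^{\ge0}=\mathbb D({}^pD^{\le0})$. Since the orbits are finite in number and of even codimension, \cite[\S\S3--4]{AB} applies. It says that this is a bounded t-structure, compatible with restriction to stable open subsets. Its simple objects are the sheaves $\IC(\scO,\cV)$ for $(\scO,\cV)\in\Omega_\bk$. Such a sheaf has support $\overline\scO$, and away from the boundary of $\scO$ it is $\cV[-\frac12\codim\scO]$.

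Lemma~\ref{lem:semismall} gives $A_\lambda\in{}^pD^{\le0}$ for all $\lambda\in\bX$. By~\eqref{eqn:dual}, every $A_\lambda$ is perverse-coherent, and hence so is every $A(V)$.

\section{Construction of the bijection}\label{sec:construction}

\subsection{Andersen--Jantzen sheaves}

The two lemmas of this subsection follow~\cite{Be,Ac2}. For $\lambda\in\bX^+$, let $D_{<\lambda}$ be the triangulated subcategory of $D$ generated by the $A_\nu$ with $\nu^+<\lambda$.

\begin{lem}\label{lem:reflect}
Let $\lambda\in\bX^+$ and $\nu\in W\lambda$. Then $[A_\nu]=[A_\lambda]$ in $\sK(\cN)$, and there is a morphism $A_\nu\to A_\lambda$ with cone in $D_{<\lambda}$.
\end{lem}

\begin{proof}
It suffices to compare $A_{s_\alpha\nu}$ with $A_\nu$ when $\alpha$ is simple and $m=\la\nu,\alpha^\vee\ra>0$. Let $P_\alpha\supset B$ be the minimal parabolic, with nilradical $\fn_\alpha$. Let $\rho$ be the half-sum of the positive roots, and put
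\[
Q=\Ind_B^{P_\alpha}\bk_{\nu-\rho},\qquad E=Q\otimes\bk_\rho,\qquad E'=Q\otimes\bk_{\rho-\alpha}.
\]
If $\rho\notin\bX$, form these modules for a central cover of $G$; the modules $E$ and $E'$ descend to $B$. There is an exact sequence
\[
0\to\Sym(\fn^*)\otimes E\to\Sym(\fn^*)\otimes E'\to\Sym(\fn_\alpha^*)\otimes Q\otimes\bk_{\rho-\alpha}\to0 .
\]
Since $\Sym(\fn_\alpha^*)\otimes Q$ is a $P_\alpha$-module and $\la\rho-\alpha,\alpha^\vee\ra=-1$, the functor $R\Ind_B^{P_\alpha}$ kills the last term. Hence $A(E)\cong A(E')$.

The weights of $E$ are $\nu-j\alpha$ for $0\le j<m$, and those of $E'$ are $\nu-j\alpha$ for $0<j\le m$, all with multiplicity one. This gives $[A_\nu]=[A_{s_\alpha\nu}]$. Moreover, the cone of
\[
A_{s_\alpha\nu}\to A(E')\cong A(E)\to A_\nu
\]
is built from shifts of the $A_{\nu-j\alpha}$ with $0<j<m$, and for these $(\nu-j\alpha)^+<\lambda$.
\end{proof}

\begin{lem}\label{lem:hom}
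Let $\lambda\in\bX^+$ and $\nu\in\bX$.
\begin{enumerate}
\item If $\lambda\not\le\nu^+$, then $\Hom^n(A_\nu,A_\lambda)=0$ for all $n$.
\item If $\nu^+=\lambda$, then $\Hom(A_\nu,A_\lambda)$ is one-dimensional, spanned by the morphism of Lemma~\ref{lem:reflect}.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mu=\nu^+$. Let $V$ be the simple $G$-module of highest weight $\mu$, and $V'$ the kernel of the $B$-map $V\to\bk_\mu$. We have an exact sequence
\begin{equation}\label{eqn:les}
\Hom^{n-1}(A(V'),A_\lambda)\to\Hom^n(A_\mu,A_\lambda)\to H^n\bigl(B,V^*\otimes\Sym(\fn^*)\otimes\bk_\lambda\bigr),
\end{equation}
whose last term is $\Hom^n(V\otimes\cO_\cN,A_\lambda)$. A $B$-module with nonzero cohomology has a weight $\le0$ \cite[II.4.10]{Ja1}. So the last term vanishes if $\lambda\not\le\mu$.

We prove (1) by induction on $\mu$. The induction hypothesis gives $\Hom^\bullet(D_{<\mu},A_\lambda)=0$. By Lemma~\ref{lem:reflect}, the group $E^n=\Hom^n(A_{w\mu},A_\lambda)$ is then independent of $w\in W$ up to isomorphism. It vanishes for $n<0$ by perversity. Every weight $\eta$ of $V'$ has $\eta^+\le\mu$. So if $E^{n-1}=0$, the first term of~\eqref{eqn:les} vanishes, and $E^n=0$.

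For (2), part (1) and Lemma~\ref{lem:reflect} reduce us to $\nu=\lambda$. Take $n=0$ in~\eqref{eqn:les}. The first term is zero by perversity. The last term lies in a zero weight space of dimension one. Finally, $A_\lambda\ne0$ because $\pi$ is generically finite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}

Lemma~\ref{lem:hom} gives the morphism $c_\lambda:A_{w_0\lambda}\to A_\lambda$, with nonzero image $\cL_\lambda$. For dominant $\lambda$ and $\mu$ we have
\[
\Hom(\cL_\lambda,\cL_\mu)\subset\Hom(A_{w_0\lambda},A_\mu)\cong\Hom(A_{-\mu},A_{-w_0\lambda}).
\]
The middle group vanishes unless $\mu\le\lambda$, and the last one vanishes unless $\lambda\le\mu$. Hence $\Hom(\cL_\lambda,\cL_\mu)=0$ for $\lambda\ne\mu$, and $\End(\cL_\lambda)=\bk$.

We use the following result of Ringel~\cite[\S1.2]{Ri}. Take a family of objects in an abelian category whose endomorphism rings are division rings, with no nonzero morphisms between distinct members. Then the objects with a finite filtration by members of the family are closed under kernels, cokernels and extensions, and the members of the family are the simple objects of this abelian subcategory.

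Let $\cC$, $\cC_{\le\lambda}$ and $\cC_{<\lambda}$ be the categories obtained in this way from all the $\cL_\mu$, from those with $\mu\le\lambda$, and from those with $\mu<\lambda$. For each of them, the complexes with perverse cohomology in it form a triangulated subcategory of $D$.

\emph{Step 1. We have $A_\nu\in\cC_{\le\nu^+}$ for all $\nu\in\bX$.} Use induction on $\lambda=\nu^+$. By the induction hypothesis, objects of $D_{<\lambda}$ have perverse cohomology in $\cC_{<\lambda}$. So the kernel and cokernel of $c_\lambda$ lie in $\cC_{<\lambda}$. Hence $A_\lambda\in\cC_{\le\lambda}$, and
\begin{equation}\label{eqn:triangular}
[A_\lambda]\in[\cL_\lambda]+\sum_{\mu<\lambda}\Z[\cL_\mu].
\end{equation}
Lemma~\ref{lem:reflect} now gives the claim for all $\nu\in W\lambda$.

\emph{Step 2. Every perverse-coherent sheaf $\cF$ lies in $\cC$.} Since $\cN$ is affine, $\cF$ is represented by a bounded above complex with terms $V^i\otimes\cO_\cN$, where the $V^i$ are finite-dimensional $G$-modules. Let $\cF'$ be the subcomplex of terms of degree $\ge-1$. The cone of $\cF'\to\cF$ has bounded ordinary cohomology, in degrees $\le-2$, so it lies in ${}^pD^{\le-2}$. Therefore $\cF\cong{}^pH^0(\cF')$. Each $V^i\otimes\cO_\cN=A(V^i)$ lies in $\cC$ by Step~1, and $\cF'$ has finitely many terms. So ${}^pH^0(\cF')\in\cC$.

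Thus $\cC$ is the whole heart, and the $\cL_\lambda$ are its simple objects. \qed

\subsection{Supports and leading weights}

By~\eqref{eqn:triangular}, the classes $[A_\lambda]$ with $\lambda\in\bX^+$ form a basis of $\sK(\cN)$. By Lemma~\ref{lem:reflect}, the map
\[
a_\bk:\Z[\bX]\to\sK(\cN_\bk),\qquad e^\nu\mapsto[A_\nu],
\]
identifies $\sK(\cN_\bk)$ with the $W$-coinvariants of $\Z[\bX]$. So there is a unique isomorphism
\[
d:\sK(\cN_\K)\xrightarrow{\ \sim\ }\sK(\cN_\F)\qquad\text{with}\qquad d\circ a_\K=a_\F .
\]
A class has \emph{leading weight} $\lambda\in\bX^+$ if it lies in $[A_\lambda]+\sum\Z[A_\mu]$, summed over dominant $\mu<\lambda$. Equivalently, it lies in $[\cL_\lambda]+\sum_{\mu<\lambda}\Z[\cL_\mu]$. The map $d$ preserves leading weights.

\begin{lem}\label{lem:leading}
Let $Z\subset\cN$ be closed and $G$-stable. Then $\sK(Z)$ embeds in $\sK(\cN)$, with basis $\{[\cL_\lambda]:\scO_\lambda\subset Z\}$. In particular, $\scO_\lambda\subset Z$ if and only if $\sK(Z)$ contains a class with leading weight $\lambda$.
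\end{lem}

\begin{proof}
By d\'evissage, $\sK(Z)$ is the Grothendieck group of the category of complexes in $D$ that vanish off $Z$. Restriction to $\cN\smallsetminus Z$ is perverse t-exact. So a complex vanishes off $Z$ exactly when all composition factors of its perverse cohomology do.
\end{proof}

\section{Nilpotent pieces and their resolutions}\label{sec:pieces}

\subsection{Optimal cocharacters}

Fix a $W$-invariant positive definite rational form on the cocharacters of $T$. It gives a conjugation-invariant norm on the rational cocharacters of $G$. A rational cocharacter $\tau$ defines a grading $\fg=\bigoplus_i\fg(\tau,i)$ and a parabolic subgroup $P_\tau$, whose roots are those of degree $\ge0$. We call $\tau$ \emph{optimal} for a nilpotent element $x$ if $x\in\fg(\tau,\ge2)$ and $\|\tau\|$ is minimal subject to this condition. Optimal cocharacters lie in the derived group and are computed separately in its simple factors.

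Let $\cD$ be the finite set of antidominant cocharacters of $T$ that come from $\mathfrak{sl}_2$-triples over $\C$, including $0$. We need three known results.

\begin{itemize}
\item[(O1)] \cite{Ke} The optimal cocharacters of $x$ all define the same parabolic subgroup $P(x)$, and they form one $P(x)$-conjugacy class. Hence every maximal torus of $P(x)$ carries one of them, and every element of $G(\bk)$ that stabilizes $\bk x$ lies in $P(x)$.

\item[(O2)] \cite{CP} (see also~\cite[\S1]{Pr2}) For $h\in\cD$, let $H_h$ be the set of elements that have a conjugate of $h$ as an optimal cocharacter. In every characteristic the $H_h$ are nonempty and partition $\cN$. A nonzero $h$ is optimal for $x\in\fg(h,\ge2)$ if and only if the degree $2$ component of $x$ is semistable under $L_h^\perp$. Here $L_h$ is the centralizer of $h$, and $L_h^\perp$ is generated by its derived group and the cocharacters of $T$ orthogonal to $h$.

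\item[(O3)] \cite{Pr1,Mc} In characteristic $0$ and in good characteristic, $H_h$ is the single orbit with weighted Dynkin diagram given by $h$, and cocharacters associated with $x$ are optimal. If moreover $G$ is $\mathrm{GL}_n$, or is simple, simply connected and not of type $A$, then the centralizer of $x$ in $\Lie G$ lies in $\Lie P(x)$.
\end{itemize}

In the notation of the introduction, $H(\scO)=H_{h,\F}$ when $\scO=H_{h,\K}$. Define $h_\lambda^\bk\in\cD$ by the condition that $\scO_\lambda^\bk$ lies in the corresponding piece.

For $h\in\cD$ we have $B\subset P_h$ and $\fg(h,\ge2)\subset\fn$. Put
\[
Y_h=G\times^{P_h}\fg(h,\ge2),\qquad Z_h=G\cdot\fg(h,\ge2).
\]
The closed subvariety $G\times^B\fg(h,\ge2)$ of $\tcN$ is a $P_h/B$-bundle over $Y_h$. Since $\cN$ is affine, $\pi$ induces a proper map $\pi_h:Y_h\to\cN$, with image $Z_h$.

By the definition of optimality, each point of $Z_h\smallsetminus H_h$ lies in some $H_{h'}$ with $\|h'\|<\|h\|$. So $H_h=Z_h\smallsetminus\bigcup_{\|h'\|<\|h\|}Z_{h'}$, which is open and dense in $Z_h$.

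\subsection{Separability}

In the rest of this section, the characteristic of $\bk$ is either $0$ or a prime that is not a torsion prime of $R$, unless we say otherwise.

\begin{lem}\label{lem:injective}
Let $h\in\cD$ and $x\in\fg(h,2)\cap H_h$. Then $\ad x$ is injective on $\fg(h,<0)$.
\end{lem}

\begin{proof}
Note that $h$ is optimal for $x$. We may assume that $G$ is simple and simply connected. In characteristic $0$ or good characteristic the claim follows from (O3), using $\mathrm{GL}_n$ in type $A$. There remain $C_n$ with $p=2$ and $G_2$ with $p=3$.

A nilpotent endomorphism $x$ of a vector space $V$ has a \emph{weight filtration}. This is the unique finite decreasing filtration such that $xV_{\ge i}\subset V_{\ge i+2}$ and $x^i:\mathrm{gr}_{-i}V\to\mathrm{gr}_iV$ is bijective for all $i\ge0$. By (O1) and (O3), the optimal cocharacters of $x$ in $\mathrm{GL}(V)$ are the splittings of this filtration. In both remaining cases we find a representation $V$ such that $\fg(h,<0)$ embeds in $\mathfrak{gl}(V)$ and $h$ is optimal for $x$ in $\mathrm{GL}(V)$. The lemma then follows from (O3) for $\mathrm{GL}(V)$.

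\emph{Type $C_n$} (compare~\cite[\S3]{Lu2}). Let $G=\mathrm{Sp}(V)$. Since $x$ is skew-adjoint, the filtration $(V_{\ge1-i})^\perp$ also has the defining properties of the weight filtration. So $V_{\ge i}=(V_{\ge1-i})^\perp$. The $V_{\ge i}$ with $i\ge1$ thus form an isotropic flag, and an adapted symplectic basis gives a splitting $\tau$ with values in $\mathrm{Sp}(V)$. This $\tau$ is optimal in $\mathrm{GL}(V)$. The norms of the two groups are proportional on cocharacters of $\mathrm{Sp}(V)$, and $\|h\|\le\|\tau\|$. So $h$ is optimal in $\mathrm{GL}(V)$ too. This also shows that the pieces are given by Jordan types.

\emph{Type $G_2$, $p=3$.} Let $V$ be the $7$-dimensional Weyl module. Its weights are $0$ and the short roots, each with multiplicity one. For a root $\beta$, every $\beta$-string of weights has length at most $3$. It therefore supports a simple restricted module for the corresponding $\mathrm{SL}_2$. Hence $e_\beta:V_\mu\to V_{\mu+\beta}$ is bijective whenever $\mu$ and $\mu+\beta$ are weights.

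We check that $x^i:V(h,-i)\to V(h,i)$ is bijective for all $i\geq0$. Conjugate $h$ to be dominant, and let $\alpha_1$ and $\alpha_2$ be the short and long simple roots. There are four nonzero cocharacters to consider.

Two of them are coroots $\beta^\vee$. Then $x$ is a nonzero multiple of $e_\beta$, and the claim follows from the description of the $\beta$-strings.

If $h$ is regular, then $x=c_1e_{\alpha_1}+c_2e_{\alpha_2}$. Here $c_1c_2\ne0$, since otherwise $x$ would have degree $2$ for a coroot, which is shorter than $h$. The seven weight spaces have distinct degrees $-6,-4,\dots,6$, and $x$ maps each onto the next.

Finally, suppose that $\la\alpha_1,h\ra=0$ and $\la\alpha_2,h\ra=2$. The degrees on $V$ are $-2,0,2$, with multiplicities $2,3,2$, and $L_h^\perp\cong\mathrm{SL}_2$. The function
\[
\delta(z)=\det\bigl(z^2:V(h,-2)\to V(h,2)\bigr)
\]
is an $L_h^\perp$-invariant quartic on $\fg(h,2)$. It is nonzero at $e_{\alpha_2}+e_{3\alpha_1+\alpha_2}$, which moves the weight spaces along the chains
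\[
-\alpha_1-\alpha_2\mapsto-\alpha_1\mapsto2\alpha_1+\alpha_2,\qquad
-2\alpha_1-\alpha_2\mapsto\alpha_1\mapsto\alpha_1+\alpha_2 .
\]
By (O1), points of the open set $\fg(h,\ge2)\cap H_h$ that are $G$-conjugate are $P_h$-conjugate. So $P_h$ has a dense orbit in $\fg(h,\ge2)$, and $L_h=L_h^\perp\cdot h(\bk^\times)$ has a dense orbit in $\fg(h,2)$. By (O2), there is a homogeneous $L_h^\perp$-invariant $f$ of degree $m>0$ with $f(x)\ne0$. The rational function $\delta^m/f^4$ is $L_h$-invariant, hence a nonzero constant. Thus $\delta(x)\ne0$.
\end{proof}

\begin{prop}\label{prop:separable}
The map $\pi_h^{-1}(H_h)\to H_h$ is an isomorphism.
\end{prop}

\begin{proof}
Consider the proper map $\pi_h^{-1}(H_h)\to\fg\smallsetminus(Z_h\smallsetminus H_h)$. If $x\in H_h$ lies in $g\cdot\fg(h,\ge2)$, then $ghg^{-1}$ is optimal for $x$, so $gP_hg^{-1}=P(x)$. Hence the map is injective on points.

Its differential at $[1,x]$ is
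\[
\fg(h,<0)\oplus\fg(h,\ge2)\to\fg,\qquad (y,z)\mapsto[y,x]+z .
\]
Suppose $y\ne0$, and let $y_i$ be its lowest component. The image of $(y,z)$ has component $[y_i,x_2]$ in degree $i+2\le1$, where $x_2$ is the degree $2$ part of $x$. By (O2) we have $x_2\in H_h$, so this component is nonzero by Lemma~\ref{lem:injective}. Thus the differential is injective, and the map is a closed immersion. It follows that $\pi_h^{-1}(H_h)\to H_h$ is a surjective closed immersion into a reduced scheme.
\end{proof}

The proof also shows that $H_h\to\fg$ is an immersion. So away from torsion primes, $\Omega_\bk$ is described by the usual scheme-theoretic centralizers of nilpotent elements of $\fg$.

\subsection{Generators}

For a $T$-stable subspace $\fv\subset\fn$, put
\[
\kappa(\fv)=\prod_{\beta\in R^+,\ e_{-\beta}\notin\fv}(1-e^\beta)\in\Z[\bX],\qquad \kappa_h=\kappa(\fg(h,\ge2)).
\]
By the Koszul resolution, $\kappa(\fv)$ is the $T$-equivariant class of $\cO_\fv$ on $\fn$.

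Let $W_h\subset W$ be the stabilizer of $h$. Homotopy invariance identifies $\sK(Y_h)$ with the representation ring of $P_h$, which is $\Z[\bX]^{W_h}$. To compute $\pi_{h*}$, we may first pull back to $G\times^B\fg(h,\ge2)$, because $R\Gamma(P_h/B,\cO)=\bk$. So in \emph{every} characteristic,
\begin{equation}\label{eqn:push}
\pi_{h*}(f)=a_\bk(\kappa_hf)\in\sK(Z_h)\qquad\text{for }f\in\Z[\bX]^{W_h}.
\end{equation}
Away from torsion primes, Proposition~\ref{prop:separable} makes $H_h$ an open subset of $Y_h$. Restriction gives a surjection
\[
r_{h,\bk}:\Z[\bX]^{W_h}\to\sK(H_h),
\]
and $r_{h,\bk}(f)$ is the restriction of the class~\eqref{eqn:push} to $H_h$.

\begin{prop}\label{prop:generators}
Assume that the characteristic is not a torsion prime. If $Z\subset\cN$ is a closed union of pieces, then
\[
\sK(Z)=\sum_{H_h\subset Z}a_\bk\bigl(\kappa_h\Z[\bX]^{W_h}\bigr).
\]
\end{prop}

\begin{proof}
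The right side lies in the left side by~\eqref{eqn:push}. For the converse, choose $H_h\subset Z$ with $\|h\|$ maximal. Then $Z'=Z\smallsetminus H_h$ is the union of the closures of the other pieces in $Z$, so it is closed. The summand indexed by $h$ surjects onto $\sK(H_h)=\sK(Z)/\sK(Z')$. We conclude by induction on the number of pieces.
\end{proof}

\section{Agreement away from torsion primes}\label{sec:agreement}

\subsection{Proof of Theorem~\ref{thm:orbits}(1)}

Here $p$ is arbitrary. Suppose that $H_{h',\K}\subset Z_{h,\K}$. The map $Y_h\to\fg$ is defined and proper over $\Z$. Its image is closed and contains the generic fibre of $\fg(h',\ge2)$, so it contains this whole $\Z$-scheme. Images commute with base change as sets, so $Z_{h',\F}\subset Z_{h,\F}$.

Now $Z_{h,\K}$ is a union of pieces. Proposition~\ref{prop:generators} over $\K$ and~\eqref{eqn:push} over $\F$ give
\begin{equation}\label{eqn:specialize}
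d\bigl(\sK(Z_{h,\K})\bigr)\subset\sK(Z_{h,\F}).
\end{equation}
Take $h=h_\lambda^\K$. The class $d[\cL_\lambda^\K]$ lies in $\sK(Z_{h,\F})$ and has leading weight $\lambda$. By Lemma~\ref{lem:leading}, $\scO_\lambda^\F\subset Z_{h,\F}=\overline{H_{h,\F}}$. \qed

\subsection{Proof of Theorem~\ref{thm:bundles}}

Assume that $p$ is not a torsion prime, and write $\scO=H_{h,\K}$. Over each field, let $Z'$ be the union of the $H_{h'}$ with $\|h'\|<\|h\|$, and put $Z=Z'\cup H_h$. Both sets are closed. By Proposition~\ref{prop:generators},
\begin{equation}\label{eqn:equal}
d\bigl(\sK(Z_\K)\bigr)=\sK(Z_\F),\qquad d\bigl(\sK(Z'_\K)\bigr)=\sK(Z'_\F).
\end{equation}
By Lemma~\ref{lem:leading}, the conditions $\scO_\lambda\subset Z$ and $\scO_\lambda\subset Z'$ do not depend on the field. Neither, then, does the set
\[
\bX_h^+=\{\lambda\in\bX^+ : h_\lambda^\bk=h\}.
\]
This proves the ``if'' part of Theorem~\ref{thm:orbits}(2).

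By~\eqref{eqn:equal}, $d$ induces an isomorphism $d_\scO$ between the two groups $\sK(H_h)=\sK(Z)/\sK(Z')$. By~\eqref{eqn:push}, it satisfies $d_\scO\circ r_{h,\K}=r_{h,\F}$. This property determines it, as $r_{h,\K}$ is surjective. Part (1) follows.

The image of $[\cL_\lambda^\bk]$ in $\sK(H_h)$ is $[\omega_\lambda^\bk]$ for $\lambda\in\bX_h^+$, and these classes form a basis by Lemma~\ref{lem:leading}. Since $d$ preserves leading weights,
\[
d_\scO[\omega_\lambda^\K]\in[\omega_\lambda^\F]+\sum_{\mu\in\bX_h^+,\ \mu<\lambda}\Z[\omega_\mu^\F].
\]
So the bijection $\omega_\lambda^\K\mapsto\omega_\lambda^\F$ has the property in (2). Any bijection with that property has the form $\omega_\lambda^\K\mapsto\omega_{\phi(\lambda)}^\F$, where $\phi$ is a permutation of $\bX_h^+$ with $\phi(\lambda)\le\lambda$. Induction on $\lambda$ shows that $\phi$ is the identity. This proves (2) and (3). \qed

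\subsection{The case of pretty good characteristic}\label{ss:prettygood}

We explain why this recovers~\cite[Theorem~1.3]{AHR}. Let $p$ be pretty good. Take $\F$ to be the residue field of a complete discrete valuation ring $\mathbb O$, and $\K$ an algebraic closure of its fraction field. The nilpotent variety of $\Lie G$ is then normal and the Springer map is birational (see~\cite[\S8]{Ja2} and the isogeny in~\cite[Lemma~2.3]{AHR}). So $\cN$ and $\cL_\lambda$ are the objects studied in~\cite{AHR}.

That paper compares the two fields using a balanced nilpotent section $x$ and a cocharacter associated with both of its fibres. After conjugation over $\mathbb O$, this cocharacter is some $h\in\cD$. The centralizer $Z_G(x)$ is flat over $\mathbb O$ by~\cite[Theorem~3.3]{AHR}. Its generic fibre lies in $P_h$, so $Z_G(x)\subset P_h$.

Let $V$ be a Weyl module for $L_h$ over $\mathbb O$, inflated to $P_h$. The decomposition map for $Z_G(x)$ sends the restriction of $V_\K$ to the restriction of $V_\F$. The characters of these modules span $\Z[\bX]^{W_h}$, so the decomposition map is $d_\scO$. The bijection of~\cite[Proposition~6.1]{AHR} sends a simple module to a composition factor of its reduction. By Theorem~\ref{thm:bundles}(2), it equals $\sigma_\scO$.

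\section{Disagreement at torsion primes}\label{sec:torsion}

\subsection{Two root subsystems}

In this section $p$ is a torsion prime of $R$. The Dynkin diagram then has a connected subdiagram $I$ of one of the types listed for $p$ in the table below. Let $\theta$ be the highest root of the subsystem $R_I$. Choose $\alpha\in I$ as in the table, in Bourbaki's numbering, and put $J=I\smallsetminus\{\alpha\}$. The coefficient of $\alpha$ in a root of $R_I$ will be called its \emph{level}. In each case $\theta$ has level $p$.

Let $R_M\subset R_I$ be the set of roots of level divisible by $p$. This is the Borel--de Siebenthal subsystem with base $J\cup\{-\theta\}$. Let $h_J$ be the sum of the positive coroots of $R_J$, and put $x_J=\sum_{\beta\in J}e_\beta$.
\[
\begin{array}{c|c|c|c|c|c|c}
p&I&\alpha&R_J&R_M&\la\alpha,h_J\ra&\text{height of }\theta\\ \hline
2&G_2&\alpha_2&A_1&2A_1&-3&5\\
2&B_3&\alpha_2&2A_1&3A_1&-1-2&5\\
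2&D_4&\alpha_2&3A_1&4A_1&-1-1-1&5\\
3&F_4&\alpha_2&A_1+A_2&2A_2&-1-4&11\\
3&E_6&\alpha_4&A_1+2A_2&3A_2&-1-2-2&11\\
5&E_8&\alpha_5&A_3+A_4&2A_4&-3-6&29
\end{array}
\]
The sixth column shows the contribution of each component of $R_J$. In all cases $\theta$ has height $p^2+p-1$, and
\begin{equation}\label{eqn:numerics}
\la\alpha,h_J\ra=1-2p,\qquad \la\theta,h_J\ra=p(1-2p)+2(p^2-1)=p-2 .
\end{equation}
A root of level $-p$ is obtained from $-\theta$ by adding elements of $J$. Hence
\begin{equation}\label{eqn:lowest}
\la\beta,h_J\ra\ge2-p\quad\text{for $\beta$ of level $-p$, with equality only for $\beta=-\theta$.}
\end{equation}
All components of $R_M$ have type $A_{p-1}$. So over each field there is a homomorphism from a product of copies of $\mathrm{SL}_p$ to $G_{\mathrm{sc}}$ that identifies the root subgroups with those for $R_M$. Let $\fv\subset\fn$ be spanned by the $e_\beta$ with $\beta\in R_M\cap(-R^+)$.

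\begin{lem}\label{lem:levi}
\begin{enumerate}
\item Over any $\bk$, the cocharacter $h_J$ is optimal for $x_J$.
\item Over $\K$, the optimal cocharacters of $x_J+e_{-\theta}$ have norm greater than $\|h_J\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $S\subset T$ be generated by the image of $h_J$ and the largest subtorus killed by $J$. It stabilizes $\bk x_J$, so $S\subset P(x_J)$ by (O1). No root is trivial on $S$, so $T$ is the only maximal torus containing $S$. Hence $T\subset P(x_J)$, and $T$ carries an optimal cocharacter $\tau$. For $\beta\in J$ we have $\la\beta,\tau-h_J\ra\ge0$, and $h_J$ is a nonnegative combination of the coroots of $J$. Thus $(\tau-h_J,h_J)\ge0$, and $\|\tau\|\ge\|h_J\|$.

(2) Let $h_M$ be the sum of the positive coroots of $R_M$ for the base $J\cup\{-\theta\}$. It comes from an $\mathfrak{sl}_2$-triple containing $x_J+e_{-\theta}$, so it is optimal by (O3). The difference $h_M-h_J$ is killed by $J$, so it is orthogonal to $h_J$. It is nonzero because $\la-\theta,h_M-h_J\ra=p$ by~\eqref{eqn:numerics}.
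\end{proof}

\subsection{A coincidence of orbits}

Individual coincidences of the following kind are familiar from the classification of orbits in bad characteristic (see~\cite{LS}). We give one direct argument for all six cases.

\begin{prop}\label{prop:collapse}
Over $\F$, the element $x_J$ is conjugate to $x_J+ce_{-\theta}$ for some $c\ne0$. Consequently $\fv_\F\subset\overline{G\cdot x_J}$.
\end{prop}

\begin{proof}
\emph{Step 1. An element of negative degree that commutes with $x_J$ modulo $p$.} The element $x_J$ comes from nilpotent $p\times p$ matrices, so $x_J^{[p]}=0$ and $(\ad x_J)^p=0$ on $\fg_\F$. Let $w_J$ be the longest element of the Weyl group of $R_J$, and put $\gamma=-w_J\alpha$. This root has level $-1$, and $\la\gamma,h_J\ra=1-2p$ by~\eqref{eqn:numerics}.

Let $j\le p-1$ be maximal such that $y=(\ad x_J)^je_\gamma\in\fg_\Z$ is nonzero modulo $p$. Then $[y,x_J]\in p\fg_\Z$. The element $y$ has level $-1$ and $h_J$-degree $-b$, where $b=2p-1-2j\ge1$.

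\emph{Step 2. The element $\exp y$ is $p$-integral.} Let $\Psi\subset R_I$ consist of the roots that have level $-n$ and $h_J$-degree $-nb$ for some $n\ge1$. Since $-pb<2-p$, \eqref{eqn:lowest} shows that only $n\le p-1$ occurs. The set $\Psi$ is a closed set of negative roots. It defines a unipotent subgroup scheme $U_\Psi\subset G_{\mathrm{sc}}$ over $\Z$, whose Lie algebra contains $y$.

The ring $\Z[U_\Psi]$ is a polynomial ring in root coordinates $t_\beta$ for $\beta\in\Psi$. Give $t_\beta$ degree $n$ when $\beta$ has level $-n$. The left-invariant derivation $\partial$ defined by $y$ preserves this ring and lowers degrees by one. So $u=\exp y\in U_\Psi(\Q)$ has coordinates
\[
t_\beta(u)=\frac{(\partial^nt_\beta)(1)}{n!}\in\Z_{(p)}.
\]
Let $\bar u\in U_\Psi(\F)$ be its reduction. Its coordinates of degree one are those of $y$ modulo $p$, so $\bar u\ne1$.

\emph{Step 3. The action of $\bar u$.} In $\fg_\Q$ we have
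\[
\Ad(u)x_J=x_J+\sum_{n=1}^p\frac{(\ad y)^nx_J}{n!}.
\]
The terms of the sum have distinct levels, so each is $p$-integral by Step~2. Those with $n<p$ are divisible by $p$, by Step~1. The last term has level $-p$ and $h_J$-degree $2-pb\le2-p$. By~\eqref{eqn:lowest}, it is a multiple of $e_{-\theta}$. Thus $\Ad(\bar u)x_J=x_J+ce_{-\theta}$ for some $c\in\F$.

If $c=0$, then $\bar u$ fixes $x_J$. By (O1) and Lemma~\ref{lem:levi}(1), applied to $G_{\mathrm{sc}}$, it then lies in $P_{h_J}$. But $U_\Psi$ lies in the unipotent radical of the opposite parabolic subgroup, and $\bar u\ne1$. So $c\ne0$.

Finally, $x_J+ce_{-\theta}$ is the image of a regular nilpotent element of a product of copies of $\mathfrak{sl}_p$. The orbit closure of that element contains all tuples of nilpotent matrices. Hence $\fv_\F\subset\overline{G\cdot x_J}$.
\end{proof}

\subsection{Classes attached to subspaces}

\begin{lem}\label{lem:subspace}
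Over any $\bk$, let $Z\subset\cN$ be closed and $G$-stable, and suppose that $\fv\subset Z$. Then $a_\bk(e^\nu\kappa(\fv))\in\sK(Z)$ for all $\nu\in\bX$.
\end{lem}

\begin{proof}
Let $C=\fn\cap Z$, a reduced closed $B$-stable subvariety of $\fn$. Write $\sK^B$ and $\sK^T$ for the Grothendieck groups of $B$- and $T$-equivariant coherent sheaves. The projection $B/T\times C\to C$ is a tower of $B$-equivariant torsors under line bundles. By homotopy invariance, the forgetful map $\sK^B(C)\to\sK^T(C)$ is bijective.

Lift the class of $\cO_\fv\otimes\bk_\nu$ to $\xi\in\sK^B(C)=\sK(G\times^BC)$. The image of $\xi$ in $\sK^B(\fn)=\sK^T(\fn)=\Z[\bX]$ is $e^\nu\kappa(\fv)$. So its direct image on $\cN$ is $a_\bk(e^\nu\kappa(\fv))$. This class lies in $\sK(Z)$ because $\pi$ maps $G\times^BC$ into $Z$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:orbits}}

Over each field, let $Z$ be the union of the pieces $H_h$ with $\|h\|\le\|h_J\|$. This set is closed. We construct a linear form that vanishes on $\sK(Z_\K)$ but not on $\sK(Z_\F)$.

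Choose a homomorphism $s:\bX\to\C^\times$ that sends $J$ to $1$, sends $\alpha$ to a primitive $p$-th root of unity, and sends the simple roots outside $I$ to $2$. It exists because $\C^\times$ is divisible. The roots $\beta\in R$ with $s(\beta)=1$ are exactly those of $R_M$. Regard elements of $\Z[\bX]$ as functions on $\Hom(\bX,\C^\times)$, and put
\[
\varepsilon(f)=\sum_{w\in W}f(ws).
\]
This form is $W$-invariant. It therefore descends through $a_\bk$ to $\sK(\cN_\bk)$, compatibly with $d$.

\emph{Step 1. The form $\varepsilon$ vanishes on $\sK(Z_\K)$.} Let $h\in\cD$, and suppose that $\kappa_h(ws)\ne0$ for some $w$. Then $\fg(h,\ge2)$ contains $e_{-\beta}$ for all $\beta\in R^+\cap wR_M$. These vectors span the nilradical of a Borel subalgebra for the subsystem $wR_M$. So over $\K$, the space $\fg(h,\ge2)$ contains a conjugate of $x_J+e_{-\theta}$. By Lemma~\ref{lem:levi}(2), $\|h\|>\|h_J\|$. Thus $\kappa_h$ vanishes on $Ws$ whenever $H_h\subset Z$, and the claim follows from Proposition~\ref{prop:generators} over $\K$.

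\emph{Step 2. The form $\varepsilon$ does not vanish on $\sK(Z_\F)$.} By Lemma~\ref{lem:levi}(1) and Proposition~\ref{prop:collapse}, we have $\fv_\F\subset Z_\F$. By Lemma~\ref{lem:subspace}, the group $\sK(Z_\F)$ contains all the classes $a_\F(e^\nu\kappa(\fv))$. If $W_s$ is the stabilizer of $s$, then
\[
\varepsilon(e^\nu\kappa(\fv))=|W_s|\sum_{t\in Ws}\kappa(\fv)(t)\,t(\nu).
\]
The coefficient $\kappa(\fv)(s)=\prod_{\beta\in R^+\smallsetminus R_M}(1-s(\beta))$ is nonzero. Distinct characters of $\bX$ are linearly independent, so the sum is nonzero for some $\nu$.

\emph{Step 3. Conclusion.} Suppose that $h_\lambda^\F=h_\lambda^\K$ for all $\lambda$. Then the bases of $\sK(Z_\K)$ and $\sK(Z_\F)$ in Lemma~\ref{lem:leading} are indexed by the same set of weights. For $\lambda$ in this set, $d[\cL_\lambda^\K]$ lies in $\sK(Z_\F)$ by~\eqref{eqn:specialize}, and it has leading weight $\lambda$. By induction on $\lambda$, these classes span $\sK(Z_\F)$. So $d(\sK(Z_\K))=\sK(Z_\F)$, which contradicts Steps~1 and~2. Hence $\scO_\lambda^\F\not\subset H(\scO_\lambda^\K)$ for some $\lambda$. \qed

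\end{document}
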